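\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eq}{\mu_{\mathrm{eq}}}
\newcommand{\Bp}{\mathbb{B}_+(L)}

\begin{document}

\title{The speed of convergence of restricted Bergman measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the restricted Bergman measures of a big line bundle converge in total variation, along any subvariety, singular or not, which is not contained in the augmented base locus. For weights of class $C^{2+\alpha}$, $0<\alpha\le2$, the optimal rate is $m^{-\alpha/(2+\alpha)}$. For $\alpha=2$ we compute the leading term of the error. It is given by the perimeter of the contact set, which we show to be finite.
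\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety, $L$ a big line bundle on $X$, and $Z\subseteq X$ an irreducible subvariety of dimension $p\ge1$ which is not contained in the augmented base locus $\Bp$. The sections on $Z$ that come from $X$ form the spaces
\[
W_m=H^0(X|Z,mL)=\operatorname{Im}\big[H^0(X,mL)\to H^0(Z,mL)\big].
\]
Their dimensions are asymptotic to $\Vol_{X|Z}(L)\,m^p/p!$, where $\Vol_{X|Z}(L)$ is the restricted volume. This paper concerns the way in which these sections are distributed over $Z$.

\begin{dfn}
Fix a smooth metric $h_L$ on $L$ and a continuous weight $\varphi\colon X\to\mathbb R$. Let $d\mu$ be the volume form induced on $Z$ by a smooth Hermitian metric of $X$. If $\{s_i\}$ is an orthonormal basis of $W_m$ for $\int_Z|s|^2_{h_L^m}e^{-m\varphi}d\mu$, the \emph{restricted Bergman measure} is
\[
\beta_m=\frac{p!}{m^p}\,B_{X|Z}(m\varphi)\,d\mu,\qquad B_{X|Z}(m\varphi)=\sum_i|s_i|^2_{h_L^m}e^{-m\varphi}.
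\]
\end{dfn}

When $Z$ is smooth, $d\mu$ is an arbitrary smooth volume form. Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and let $\theta$ be the Chern form of $h_L$. The equilibrium weight $P_{X|Z}\varphi$ is the regularized supremum on $Z_{\rm reg}$ of the $\theta$-plurisubharmonic ($\theta$-psh) functions on $X$ which are at most $\varphi$ on $Z$. We write
\[
\eq=\MA(P_{X|Z}\varphi),\qquad D=\{P_{X|Z}\varphi=\varphi\},\qquad \Theta=(\theta+dd^c\varphi)|_Z
\]
for its non-pluripolar Monge--Amp\`ere measure, the contact set, and the curvature.

Hisamoto \cite[Theorem 1.2]{His12} proved that $\beta_m\to\eq$ weakly when $Z$ and $\varphi$ are smooth. The case $Z=X$ is due to Tian \cite{Tia90} for positive curvature and to Berman \cite{Ber09} in general; Berman's convergence is in $L^1$. Weak convergence has since been established for Bernstein--Markov measures \cite{BBW11}, for restricted spaces with vanishing conditions \cite{CMN}, and, by Finski \cite{Fin26}, for all birational graded linear series. Apart from the positively curved case, these theorems give no rate. We find the optimal rate in the total variation norm $\|\cdot\|$. Below, $C^{2+\alpha}$ means $C^{2,\alpha}$ if $\alpha\le1$ and $C^{3,\alpha-1}$ if $1<\alpha\le2$.

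\begin{thm}\label{rate}
Let $Z\nsubseteq\Bp$ be possibly singular, and let $\varphi\in C^{2+\alpha}(X)$ with $0<\alpha\le2$. Then
\[
\|\beta_m-\eq\|\le C\,m^{-\alpha/(2+\alpha)},
\]
where $C$ depends on $\varphi$ only through a bound for its $C^{2+\alpha}$-norm. For every $p$ and $\alpha$, the rate cannot be replaced by any sequence of smaller order, even if $C$ is allowed to depend arbitrarily on $\varphi$.
\end{thm}

For $\alpha=2$, and so for smooth weights, we can identify the error. Let $Z^+\subseteq Z_{\rm reg}$ be the open set where $\Theta>0$, and let $\mathcal H^{2p-1}_\Theta$ be the Hausdorff measure of the K\"ahler metric $\Theta$ on $Z^+$.

\begin{thm}\label{second}
Let $Z\nsubseteq\Bp$ be possibly singular, and let $\varphi\in C^{3,1}(X)$. Then $D$ has finite perimeter in $(Z^+,\Theta)$. If $\partial^*D$ denotes its reduced boundary in $Z^+$, then
\[
\sqrt m\,|\beta_m-\eq|\longrightarrow\frac{p!}{\sqrt2\,\pi}\,\mathcal H^{2p-1}_\Theta\big|_{\partial^*D}
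\]
weakly on $Z$. In particular $\sqrt m\,\|\beta_m-\eq\|\to\frac{p!}{\sqrt2\,\pi}\mathcal H^{2p-1}_\Theta(\partial^*D)$.
\end{thm}

Nothing is assumed about the regularity of $D$. The theorem shows that $\Bp$, the singularities of $Z$ and the locus where $\Theta$ degenerates contribute nothing at order $m^{-1/2}$. The constant comes from an error function profile across $\partial^*D$. This profile is familiar from the planar case \cite{AKM19,HW21,CW25} and from partial Bergman kernels \cite{RS17,ZZ19}. For the classical obstacle problem, finiteness of the perimeter goes back to \cite{BK74}.

\begin{rem}
The hypothesis $Z\nsubseteq\Bp$ cannot be omitted. Blow up a line in $\mathbb P^3$, let $L$ be the pull-back of $\mathcal O(1)$ with its Fubini--Study metric, and take $\varphi=0$. If $Z$ is a curve in the exceptional divisor which covers the line twice, then $\beta_m(Z)\to1$ while $\eq(Z)=2$.
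\end{rem}

The proofs have to deal with two obstacles. The regularity estimates for $P_{X|Z}\varphi$ blow up along $\Bp$, and the length scale of the Bergman kernel changes where $\Theta$ degenerates. Our main tool, Theorem \ref{peak}, is insensitive to both. Let $A$ be very ample, and suppose that $\alpha=2$. The theorem says that if a section of $mL$ is comparable to its maximum over $Z$ at a point $x$, then some section of $mL+O(\sqrt m)A$ attains its maximum \emph{exactly} at $x$. The new section is obtained by applying a differential operator of order $O(\sqrt m)$, so it is automatically defined on $X$. Hence $\beta_m$ essentially lives on the contact set of $L+O(m^{-1/2})A$, and the size of that set is controlled by the restricted volume.

Section 2 collects known results. Theorems \ref{rate} and \ref{second} are proved in Sections 3 and 4, and Theorem \ref{peak} in Section 5.

\section{Monge--Amp\`ere measure and $L^2$-estimates}

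We first reduce to the case of smooth $Z$. Blow up $X$ along smooth centers not containing $Z$, so that the strict transform of $Z$ is smooth and the ideal of maximal Jacobian minors of its map to $X$ is invertible. This does not change $W_m$. Away from a proper analytic subset, which is negligible for all the measures in our theorems, it does not change the other objects either. The condition $Z\nsubseteq\Bp$ persists, because the pull-back of an ample class is the sum of an ample class and an effective exceptional one. So from now on \emph{$Z$ is smooth} and
\[
d\mu=|\tau|^2\omega^p .
\]
Here $\tau\ne0$ is a holomorphic section of a smooth Hermitian line bundle $E$ on $Z$, and $\omega$ is the curvature of a Fubini--Study metric on a very ample line bundle $A$ on $X$.

We write $|s|$ for the pointwise norm of a section of $mL+jA$, including the weight $\varphi$, and $\sup|s|$ for its supremum \emph{over $Z$}. The letters $C,c$ denote positive constants independent of $m$. We use the following auxiliary sections.
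\begin{itemize}
\item For $x\in Z$, a section $\sigma_x\in H^0(X,A)$ with $|\sigma_x(x)|=1$ and $|\sigma_x|\le e^{-c\dist(x,\cdot)^2}$ on $Z$.
\item For $x\notin\Bp$, a section $\sigma\in H^0(X,n_0L-A)$ with $\sigma(x)\neq0$, where $n_0$ is large. For $x\in Z$, multiplication by $\sigma^j$ embeds $H^0(X|Z,mL+jA)$ in $W_{m+n_0j}$.
\item Finitely many $\tau_l\in H^0(X,n_1A)$ with $\sum|\tau_l|^2$ comparable to $|\tau|^2$ on $Z$. They exist for every large $n_1$.
\end{itemize}

After replacing $A$ by a multiple, we may cover $Z$ by finitely many affine sets $U=\{\sigma_0\ne0\}\subset X$, $\sigma_0\in H^0(X,A)$, on which $L$ is trivial and which carry \'etale coordinates $z_i$ with $Z\cap U=\{z_i=0,\ i>p\}$. We trivialize $A|_U$ by $\sigma_0$. Choose compact subsets of the sets $Z\cap U$ which still cover $Z$. Centering $z=(z_1,\dots,z_p)$ at a point $x$ of such a subset gives \emph{standard coordinates} at $x$, on a ball $|z|\le2r_0$ of uniform radius.

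The next theorem is \cite[Theorems 1.3 and 3.8]{His12}.

\begin{thm}\label{his}
If $\varphi$ is smooth, then $\eq=\mathbf 1_D\Theta^p$ and $\eq(Z)=\Vol_{X|Z}(L)$.
\end{thm}

We also need three $L^2$ results.

\begin{thm}\label{L2}
Let $Y$ be a projective manifold with a positive line bundle $A$.
\begin{enumerate}
\item {\rm(\cite{OT87}, \cite[Theorem 1.4]{His12})} For a submanifold $Y'\subseteq Y$ there are $n$ and $C$ with the following property. If $M$ is a line bundle on $Y$ with a semipositive singular metric and $k\ge n$, then every holomorphic $L^2$ section of $M+kA$ on $Y'$ extends to $Y$, with $L^2$-norm multiplied by at most $C$. When $Y'$ is a point, $n$ and $C$ can be chosen independently of the point.
\item {\rm(H\"ormander's estimate \cite{Dem82})} Suppose that the curvature of a singular metric on $M-K_Y$ dominates a continuous positive $(1,1)$-form $\Omega$. Then for every $\bar\partial$-closed $M$-valued $(0,1)$-form $f$ with $\int|f|^2_\Omega<\infty$, the equation $\bar\partial v=f$ has a solution with $\int|v|^2\le C\int|f|^2_\Omega$, where $C$ is absolute.
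\item {\rm(Strong openness \cite{GZ15,Lem17})} If psh functions $\psi_k$ increase almost everywhere to a psh function $\psi$, then the multiplier ideals satisfy $\mathcal I(\psi)=\bigcup_k\mathcal I(\psi_k)$.
\end{enumerate}
\end{thm}

We take $n_1$ large enough for all our applications of (1).

\section{Rate of convergence}

\subsection{Restricted equilibrium weight}

In this subsection $\varphi$ need only be $C^2$. Put $u=\varphi-P_{X|Z}\varphi\ge0$, so that $D=\{u=0\}$ is closed. By the definition of the envelope,
\begin{equation}\label{BW}
|s|^2\le e^{-mu}\sup|s|^2\qquad(s\in W_m).
\end{equation}

\begin{lem}\label{sections}
For all $m\ge1$ and $x\in Z$ there is $s\in H^0(X,mL+n_1A)$ with $\sup|s|\le Cm^p$ and $|s(x)|^2\ge e^{-mu(x)}$.
\end{lem}

\begin{proof}
Let $\psi$ be $\theta$-psh on $X$, with $\psi\le\varphi$ on $Z$ and $\psi(x)>-\infty$. Extend from $x$ to $Z$, and then to $X$, with the weight $m\psi$. This gives $s$ with $|s(x)|^2=e^{m(\psi-\varphi)(x)}$ and $\int_Z|s|^2\omega^p\le C$. The mean value inequality on balls of radius $1/m$ gives $\sup|s|\le Cm^p$. The function $x\mapsto\max\{|s(x)|^2:\sup|s|\le Cm^p\}$ is continuous, so it also dominates the regularized supremum $e^{-mu}$.
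\end{proof}

Multiplying by $\sigma^{n_1}$ and letting $m\to\infty$, we obtain on $Z\setminus\Bp$
\begin{equation}\label{siciak}
-u=\sup\big\{m^{-1}\log|s|^2:\ m\ge1,\ s\in W_m,\ \sup|s|\le1\big\}.
\end{equation}

The next statement is in \cite{His12} for smooth weights. The proof of regularity is the vector field argument of \cite{BT76,Ber09}, phrased in terms of sections.

\begin{prop}\label{regular}
The function $u$ is locally $C^{1,1}$ on $Z\setminus\Bp$, and Theorem \ref{his} holds for $\varphi\in C^2$.
\end{prop}

\begin{proof}
A section $s\in W_m$ defines a function $\hat s$ on the total space $Y$ of $L^{-1}|_Z$, with $|\hat s|^2=|s|^2e^{m\rho}$, where $\rho(y)=\log|y|^2_{h_L^{-1}}+\varphi$. Put $\Sigma=\{\rho=0\}$ and $\Psi=\rho-u$. If $\Psi(y)\le0$, then $|\hat G(y)|\le\sup_\Sigma|\hat G|$ for all $G\in\bigoplus W_m$. Indeed, by \eqref{BW} and Cauchy's inequality, each homogeneous component of $\hat G$ is bounded at $y$ by $\sup_\Sigma|\hat G|$, and one applies this to the powers of $G$.

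Fix $x\in Z\setminus\Bp$. The $\mathbb C^*$-invariant vector fields on $L^{-1}$ tangent to $Y$ form a coherent sheaf on $X$. Its twist by $nL$ is generated at $x$ for some $n$. So there are vector fields $\xi_0,\dots,\xi_p$ which span $TY$ at the nonzero points over a neighborhood of $x$ and which map $W_m$ to $W_{m+n}$. By Cauchy's inequality they multiply supremum norms by at most $Cm$. Put $\xi=\sum h_i\xi_i$. For $|h|$ small, independently of $s$ and $m$, the series $\sum\xi^k\hat s/k!$ converges normally on $\{\Psi\le0\}$. On a given compact subset it represents $\hat s\circ e^{\xi}$ for small $h$, where $e^\xi$ is the time-one flow.

Let $\Psi(y)=0$, with $y$ lying over a point near $x$, and let $s_1,s_2\in W_m$ have supremum at most $1$. On $\Sigma$ we have $\rho\circ e^\xi\le C|h|$ and $\rho\circ e^{\xi}+\rho\circ e^{-\xi}\le C|h|^2$. Apply the first paragraph to $\hat s_1\circ e^\xi$ and to $(\hat s_1\circ e^\xi)(\hat s_2\circ e^{-\xi})$, and use \eqref{siciak}. We get
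\[
\Psi(e^\xi y)\le C|h|,\qquad \Psi(e^\xi y)+\Psi(e^{-\xi}y)\le C|h|^2 .
\]
The first inequality shows that $P_{X|Z}\varphi$ is Lipschitz near $x$. Since $e^\xi y+e^{-\xi}y-2y=O(|h|^2)$ in coordinates, the second then shows that it is semiconcave. A semiconcave quasi-psh function is $C^{1,1}$.

It follows that $\eq$ is absolutely continuous and equals $\Theta^p$ almost everywhere on $D$. Approximate $\varphi$ uniformly by smooth weights. The envelopes converge uniformly, so $\eq$ vanishes on $\{u>0\}$ by Theorem \ref{his} and the continuity of the Monge--Amp\`ere operator. The envelopes differ by bounded functions, so their total masses agree by \cite[Theorem 1.16]{BEGZ10}.
\end{proof}

For $t\ge0$ define $u_t$ and $D_t=\{u_t=0\}$ by using $\theta+t\omega$ in place of $\theta$. The sets $D_t$ increase with $t$. Write $\Theta^p_+=\mathbf 1_{\{\Theta\ge0\}}\Theta^p$.

\begin{cor}\label{growth}
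We have $\int_{D_t\setminus D}\Theta_+^p\le Ct$ for all $t\geq 0$.
\end{cor}

\begin{proof}
We may assume that $t\le1$ is rational. On $D_t$ we have $\Theta+t\omega\ge0$, since a $(\theta+t\omega)$-psh function touches $\varphi$ from below there. Proposition \ref{regular}, applied to a multiple of $L+tA$, gives
\[
\int_{D_t}\Theta_+^p\le\int_{D_t}(\Theta+t\omega)^p=\Vol_{X|Z}(L+tA)\le(1+n_0t)^p\Vol_{X|Z}(L).
\]
Subtract $\int_D\Theta_+^p=\Vol_{X|Z}(L)$.
\end{proof}

\subsection{The number of restricted sections}

We count sections by means of the Okounkov body; see \cite{JRT} for related lattice point estimates.

\begin{prop}\label{count}
We have $\dim W_m=\Vol_{X|Z}(L)\,m^p/p!+O(m^{p-1})$. In other words, $\beta_m(Z)=\eq(Z)+O(1/m)$.
\end{prop}

\begin{proof}
Take a flag $Z=Z_0\supset\dots\supset Z_p$ of smooth irreducible subvarieties. Let $\nu$ be its valuation and $\Delta$ the Okounkov body of $\bigoplus W_m$. By \cite[Theorem 2.13 and Lemma 2.16]{LM09}, $\Delta$ has volume $\Vol_{X|Z}(L)/p!$. The dimension of a space of sections is the number of values that $\nu$ takes on it. Thus $\dim W_m\le\#(m\Delta\cap\mathbb Z^p)$.

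Conversely, let $a\in\mathbb Z^p$ be interior to $m\Delta$. Then $a/m$ is a rational convex combination of normalized values of $\nu$. Hence $ka=\nu(s_0)$ for some $k$ and some $s_0\in W_{km}$. Let $\zeta_i$ be the canonical section of $\mathcal O_{Z_{i-1}}(Z_i)$, and put $s_i=(s_{i-1}/\zeta_i^{ka_i})|_{Z_i}$. This is a nonzero section of $kL_i$, where $L_0=mL|_Z$ and $L_i=(L_{i-1}-a_iZ_i)|_{Z_i}$.

We construct $v_i\in H^0(Z_i,L_i+n_1A)$, square integrable for the metric $|s_i|^{-2/k}$, starting from any $v_p\ne0$. By Theorem \ref{L2}(1), $v_i$ extends to $Z_{i-1}$ as an $L^2$ section for the metric $|s_{i-1}/\zeta_i^{ka_i}|^{-2/k}$. Let $v_{i-1}$ be $\zeta_i^{a_i}$ times this extension. Then $\nu(v_0)=a$. Since $s_0$ comes from $X$, the same theorem extends $v_0$ to $X$. Therefore
\[
\dim W_{m+n_0n_1}\ge\dim H^0(X|Z,mL+n_1A)\ge\#(\operatorname{int}(m\Delta)\cap\mathbb Z^p).
\]
As $\Delta$ is a convex body, both lattice point counts equal $m^p\operatorname{vol}\Delta+O(m^{p-1})$.
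\end{proof}

\subsection{Upper bounds for restricted Bergman kernels}

Let $\varphi\in C^{2+\alpha}$, and put
\[
r=m^{-1/(2+\alpha)},\qquad\eps=r^\alpha,\qquad\Lambda=r^{\alpha-2}.
\]
Then $m\eps r^2=1$, $\Lambda r^2=\eps$ and $\Lambda=m\eps^2\ge1$. Mollifying at scale $r$ with an even kernel, we write $\varphi=\varphi_1+\varphi_2$ on $Z$, with
\begin{equation}\label{split}
\|\varphi_1\|_{C^2}\le C,\qquad\|\varphi_1\|_{C^3}^2+\|\varphi_1\|_{C^{3,1}}\le C\Lambda,\qquad\|\varphi_2\|_{C^2}\le C\eps .
\end{equation}
If $\alpha=2$ we take $\varphi_2=0$. The following is a uniform version of Berman's local Morse inequality \cite{Ber04}.

\begin{prop}\label{morse}
We have $\beta_m\le\Theta_+^p+C\eps\,\omega^p$ everywhere on $Z$.
\end{prop}

\begin{proof}
Take coordinates on a unit polydisc centered at the given point, in which the local weight $\phi$ of $h_Le^{-\varphi}$ satisfies $\phi_{i\bar j}(0)=\lambda_i\delta_{ij}$. Write $d\mu=e^\rho d\lambda$, where $d\lambda$ is Lebesgue measure. Then $\rho+C|z|^2$ is psh. Put $a_i=\max(\lambda_i,0)+K\eps$ with $K\ge1$. Let $\mathbb E$ be the mean for the probability density $G$ on the polydisc proportional to $e^{-m\sum a_i|z_i|^2}$.

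Let $f$ represent a section of norm $1$. Jensen's inequality gives $\mathbb E\log(|f|^2e^{\rho-m\phi}/G)\le0$. The submean inequality for $\log|f|^2+\rho+C|z|^2$ therefore yields
\[
\log\big(|f|^2e^{\rho-m\phi}\big)(0)\le\mathbb E\big[m(\phi-\phi(0))+C|z|^2+\log G\big].
\]
Odd Taylor terms have mean zero, and $\Lambda\,\mathbb E|z_i|^4\le\frac{2\Lambda}{ma_i}\mathbb E|z_i|^2\le2\eps\,\mathbb E|z_i|^2$. So by \eqref{split} the right side is at most
\[
\log G(0)+m\sum_i(\lambda_i+C\eps-a_i)\,\mathbb E|z_i|^2 ,
\]
which is at most $\log G(0)$ if $K\ge C$. Finally $G(0)\le\pi^{-p}\prod(ma_i+1)$, while $\Theta^p=p!\,\pi^{-p}\prod\lambda_i\,d\lambda$ at the origin.
\end{proof}

We now state the main tool. It is proved in Section 5.

\begin{thm}\label{peak}
There are constants $c_0,t_0,C_1>0$ with the following property. Let $c_0\eps\le t\le t_0$, $\gamma=(t/\eps)^2$ and $0\le j\le mt$. Suppose that $s\in H^0(X,mL+jA)$ and $x\in Z$ satisfy
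\[
0<\sup|s|\le e^{\gamma/8}|s(x)|.
\]
Then there is $s'\in H^0(X,mL+j'A)$, with $0\le j'\le C_1mt$, such that $\sup|s'|=|s'(x)|=1$. In particular $x\in D_{C_1t}$.
\end{thm}

\begin{proof}[Proof of the estimate in Theorem \ref{rate}]
By Propositions \ref{regular}, \ref{count} and \ref{morse}, it suffices to show that $\beta_m(Z\setminus D)\le C\eps$ for large $m$.

Put $g=(\theta+dd^c\varphi_1)^p/\omega^p$ on $Z$. Then $|g|\le C$, $\|g\|_{C^{1,1}}\le C\Lambda$ and $\beta_m\le(|g|+C\eps)\omega^p$. Call a point \emph{bad} if $|g|\le r|\nabla g|$ or $\Theta_+^p\le\eps\omega^p$ there, and \emph{good} otherwise. In real coordinates,
\[
|g(y+he_i)|+|g(y-he_i)|-2|g(y)|\ge2\big(h|\partial_ig(y)|-|g(y)|\big)_+-C\Lambda h^2 .
\]
The integral of the left side against a fixed smooth cutoff is $O(h^2)$. Taking $h$ to be a large multiple of $r$ and summing over $i$, we get $\int_{\{|g|\le r|\nabla g|\}}|g|\,\omega^p\le C\Lambda r^2=C\eps$. With Proposition \ref{morse}, this shows that the bad points have $\beta_m$-measure at most $C\eps$.

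Let $x$ be good, and put $q=(\Theta_+^p/\omega^p)(x)>\eps$. Taylor's formula gives
\[
|g(y)|+\eps\le Cq\,\big(1+r^{-2}\dist(x,y)^2\big)\qquad(y\in Z).
\]
Take $s_0\in W_m$ of norm $1$ with $|s_0(x)|^2=B_{X|Z}(m\varphi)(x)$. Put $s=s_0\,\tau_l\,\sigma_x^{\lceil m\eps\rceil}$, where $l$ maximizes $|\tau_l(x)|$. Since $m\eps=r^{-2}$,
\[
\sup|s|^2\le Cm^pq,\qquad|s(x)|^2\ge c\,m^p(\beta_m/\omega^p)(x).
\]
Apply Theorem \ref{peak} with $t=k\eps$, where $k$ is an integer with $\max(c_0,n_1+2)\le k\le t_0/\eps$. It shows that $\beta_m\le Ce^{-k^2/4}\Theta_+^p$ at the good points outside $D_{C_1k\eps}$. At all good points $\beta_m\le C\Theta_+^p$. By Corollary \ref{growth}, the good points outside $D$ thus have $\beta_m$-measure at most
\[
C\eps+C\sum_ke^{-k^2/4}(k+1)\eps+Ce^{-c/\eps^2}\le C\eps .\qedhere
\]
\end{proof}

\subsection{Optimality}

We prove the last assertion of Theorem \ref{rate}. Let $Z=X=\mathbb P^1$ and $L=\mathcal O(1)$. Consider metrics $e^{-\phi(y)}$, $y=\log|z|^2$, where $\phi$ is convex and agrees with $\log(1+e^y)$ up to constants near $\pm\infty$. In the variable $y$ we have $\eq=\phi''dy$.

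Let $m_k$ be any sufficiently fast increasing sequence, and let $r_k,\eps_k$ be the corresponding parameters. Choose disjoint intervals $I_k\subset[0,2]$, with endpoints in $r_k\mathbb Z$ and lengths between $k^{-2}/2$ and $k^{-2}$. Let $\chi\ge0$ be smooth, $1$-periodic, of mean $1$, and zero near the integers. Take
\[
\phi''=\phi_0''+\sum_k\eps_k\,\chi(y/r_k)\mathbf 1_{I_k},
\]
where $\phi_0''\ge0$ is smooth, vanishes on $[0,2]$, and provides the required total mass and behavior at infinity. Since $\eps_k=r_k^\alpha$, this metric is $C^{2+\alpha}$.

On a subinterval of $I_k$ of length $2r_k$, the function $m_k\phi$ is within $4$ of an affine function. The mean value inequality on discs of radius $r_k/2$ in the coordinate $\log z$ gives $\beta_{m_k}\le C_0\eps_k\,dy$ on $I_k$, except on its first and last periods. Here $C_0$ does not depend on $\chi$. Choose $\chi$ supported in a fraction $1/(2C_0)$ of each period. Then each remaining period contributes at least $\eps_kr_k/2$ to the total variation, so
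\[
\|\beta_{m_k}-\eq\|\ge c\,k^{-2}m_k^{-\alpha/(2+\alpha)} .
\]
As $m_k$ may grow arbitrarily fast, this rules out every rate of smaller order. For $p>1$, take the product with $\mathbb P^{p-1}$ and its Fubini--Study metric. \qed

\section{Integral representation for the error term}

In this section $\alpha=2$, so that $\eps=m^{-1/2}$. Let $\phi$ be the local weight of $h_Le^{-\varphi}$ in standard coordinates at $x$. Denote by $a(z)$ its Taylor term of bidegree $(1,1)$, and by $b(z)$ the sum of its terms of bidegrees $(2,1)$ and $(1,2)$. The following complement to Theorem \ref{peak} is also proved in Section 5.

\begin{prop}\label{ellipsoid}
Uniformly for $x\in D$ and small $t>0$, we have
\[
|b(z)|\le C\sqrt{a(z)}\,|z|^2,\qquad\{a(z)+t|z|^2\le t^2\}\subseteq D_{Ct}.
\]
\end{prop}

We measure distances in $Z^+$ by the Levi form of $\phi$, that is, by the K\"ahler metric $\pi\Theta$. Fix a relatively compact open subset of $Z^+$. For small $t$, its points within distance $t$ of $D$ lie in $D_{Ct}$, where $C$ does not depend on the subset. By Corollary \ref{growth}, the functions $(1-\dist(\cdot,D)/t)_+$ have total variation at most $C$ there. They converge to $\mathbf 1_D$. Hence \emph{$D$ has finite perimeter in $Z^+$}, and
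\[
\Pi=p!\,\pi^{-p}\,\mathcal H^{2p-1}_{\pi\Theta}\big|_{\partial^*D}=p!\,\pi^{-1/2}\,\mathcal H^{2p-1}_\Theta\big|_{\partial^*D}
\]
is a finite measure.

\subsection{An enlarged space of sections}

Fix $0<\delta<1$, and put $j=2\lceil\delta\sqrt m\rceil$ and $t=j/(2m)$. Let $V_m$ be the space of $s\in H^0(Z,mL+jA+E)$ with $\int_Z|s|^2e^{mu_t}\omega^p<\infty$. We give it the norm $\int_Z|s|^2\omega^p$, and let $\tilde\beta_m$ be $p!/m^p$ times its Bergman measure.

\begin{lem}\label{enlarge}
For large $m$ we have $\tilde\beta_m\ge\beta_m$ and $\|\tilde\beta_m-\beta_m\|\le C\delta\eps$, with $C$ independent of $\delta$.
\end{lem}

\begin{proof}
By \eqref{BW}, the map $s\mapsto\tau\sigma_x^js$ sends $W_m$ to $V_m$. It does not increase norms, and it preserves the mass density at $x$. This proves the first claim.

By Choquet's lemma and Theorem \ref{L2}(3), the elements of $V_m$ are square integrable against $e^{-m\psi}$ for some $(\theta+t\omega)$-psh function $\psi$ on $X$. Embed $E$ in $n_1A|_Z$. Then Theorem \ref{L2}(1) embeds $V_m$ in $H^0(X|Z,mL+(j+n_1)A)$, and hence in $W_{m+n_0(j+n_1)}$. Now apply Proposition \ref{count}.
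\end{proof}

For large $m$, the curvature of $(j/2)A+E-K_Z$ exceeds $\omega$. So Theorem \ref{L2}(2) applies to $mL+jA+E$ with any additional weight that is $m(\Theta+t\omega)$-psh.

For $x\in D\cap Z^+$, let $\lambda(x)$ be the least eigenvalue of $\Theta$ with respect to $\omega$, and put
\[
\eta(x)=\eps/\lambda(x),\qquad R(x)=\sqrt m\,\dist(x,Z^+\setminus D_t).
\]
Choose linear coordinates $w$ with $ma(z)=|w|^2$. Then $|z|^2\le C\eps\eta|w|^2$. By Proposition \ref{ellipsoid}, $mb$ is a cubic polynomial in $w,\bar w$ with coefficients $O(\eta)$. Up to pluriharmonic terms,
\begin{equation}\label{normal}
m\phi=|w|^2+mb+O(\eta^2|w|^4),
\end{equation}
and the Hessian of the remainder is $O(\eta^2|w|^2)$. So for a small uniform $c$, the Levi form of $m\phi$ is within a factor $2$ of the Euclidean metric on the ball $|w|\le c/\eta$.

\begin{lem}\label{bulk}
On $D\cap Z^+$ we have $1-\tilde\beta_m/\Theta^p\le C\min(1,\eta^2)+Ce^{-cR^2}$.
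\end{lem}

\begin{proof}
Put $R'=\min(R/2,c/\eta)$. We may assume that $R'\ge2$. Then $u_t=0$ on $|w|\le R'$. Use the frame $\sigma_x$ for $A$, whose weight is nonnegative, and absorb the density of $\omega^p$ into the weight. In a suitable frame of $mL+jA+E$, the total weight on this ball then lies between $|w|^2+mb-C\eta^2(|w|^2+|w|^4)$ and $C|w|^2$.

Let $0\le\chi\le1$ be a radial cutoff supported in the ball and equal to $1$ on $|w|\le R'/2$. Since $b$ is odd, the squared norm of $\chi$, with respect to Lebesgue measure in $w$, is at most $\pi^p(1+C\eta^2)$. Solve $\bar\partial v=\bar\partial\chi$ with the additional factor $e^{mu_t}\ge1$. Theorem \ref{L2}(2) gives $\|v\|^2\le Ce^{-cR'^2}$, and the mean value inequality gives $|v(0)|^2\le Ce^{-cR'^2}$. The section $\chi-v\in V_m$ yields the estimate.
\end{proof}

\subsection{The profile across the boundary}

Let $x\in\partial^*D$, with $x\notin\Bp$ and $\tau(x)\ne0$. Choose the coordinates $w=(w_1,w')$ so that $\mathbf 1_D\to\mathbf 1_{\{\ell<0\}}$ in $L^1_{\rm loc}$ as $m\to\infty$, where $\ell=\Re w_1$. This is possible by De Giorgi's theorem \cite[Chapter 5]{EG15}. In this subsection constants may depend on $x$ and $\delta$. As in the classical obstacle problem \cite{Caf98}, the limit of $mu$ is identified by a convexity argument.

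\begin{lem}\label{liouville}
We have $mu\to2\ell_+^2$ locally uniformly in $w$.
\end{lem}

\begin{proof}
By Proposition \ref{regular}, the functions $mu$ are precompact, and any limit $u_0$ has bounded Hessian on $\mathbb C^p$. Moreover $u_0=0$ on $\{\ell\le0\}$, so that $0\le u_0\le C\ell_+^2$. The function $\psi_0=|w|^2-u_0$ is psh, and $(dd^c\psi_0)^p=0$ on $\{\ell>0\}$.

Let $h\in\mathbb C^p$ satisfy $\Re h_1=0$. The function $\psi_1=|w|^2-\frac12(u_0(w+h)+u_0(w-h))$ is psh. It equals $\psi_0$ on $\{\ell=0\}$, and $\psi_1\le\psi_0+C_h$ everywhere. On the slab $0\le\ell\le T$ we have, for $0<\vartheta<1$,
\[
(1-\vartheta)\psi_1-\vartheta CT^2-C_h\ell/T\le\psi_1-\vartheta|w|^2-C_h\ell/T .
\]
The right side is at most $\psi_0$ on both walls and for large $|w|$. By the comparison principle, the left side is at most $\psi_0$ on the slab. Let $\vartheta\to0$ and then $T\to\infty$. We get $\psi_1\le\psi_0$.

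Thus $u_0$ is convex on each hyperplane $\ell=\mathrm{const}$. Being bounded there, it depends on $\ell$ only. The Monge--Amp\`ere equation now reads $u_0''=4$ for $\ell>0$.
\end{proof}

Put $\mathcal N(y)=(2\pi)^{-1/2}\int_{-\infty}^ye^{-\xi^2/2}d\xi$. Rescaling and Paley--Wiener arguments of the following kind are used for the planar problem in \cite{AKM19,CW25}.

\begin{prop}\label{profile}
For each $w\in\mathbb C^p$,
\[
\limsup_{m\to\infty}\frac{\beta_m}{\Theta^p}(w)\le\mathcal N(-2\ell)\le\liminf_{m\to\infty}\frac{\tilde\beta_m}{\Theta^p}(w).
\]
\end{prop}

\begin{proof}
Choose frames in which the rescaled weights converge to $\phi_\infty=2\ell^2+|w'|^2=|w|^2+\Re w_1^2$. The entire functions in $L^2(e^{-\phi_\infty})$ are those of the form $g=\int_{\mathbb R}e^{\xi w_1}G(\xi,w')d\xi$, with $G$ holomorphic in $w'$ and
\[
\|g\|^2=\pi\sqrt{2\pi}\int|G|^2e^{\xi^2/2-|w'|^2}<\infty.
\]
Let $\mathcal P$ be the subspace on which $G$ is supported in $\xi\le0$. The Cauchy--Schwarz inequality gives
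\begin{equation}\label{PW}
\sup_{g\in\mathcal P,\ \|g\|\le1}\pi^p|g|^2e^{-\phi_\infty}=\frac1{\sqrt{2\pi}}\int_{-\infty}^0e^{-(\xi-2\ell)^2/2}d\xi=\mathcal N(-2\ell).
\end{equation}

Let $s\in W_m$ have norm $1$. By Proposition \ref{morse}, $\sup|s\tau_l|^2\le Cm^p$. Applying \eqref{BW} to $s\tau_l\sigma^{n_1}$, we get $|s|^2\le Cm^pe^{-mu}$ near $x$. After rescaling, such sections subconverge to entire functions $g$ with $\|g\|\le1$. By Lemma \ref{liouville}, $g(\cdot,w')$ is bounded on $\{\ell\ge0\}$. It is square integrable on the boundary line, so $g\in\mathcal P$ by the Paley--Wiener theorem. This proves the first inequality.

For the second, let $h$ be the vector in the coordinates $z$ that corresponds to $w=(\kappa,0)$, where $\kappa>0$ is small and fixed. On a small fixed ball around $x$, put
\[
u'(z)=\min\{u(z),\,u(z-h)+C|h||z|^2\}.
\]
Since $u$ is Lipschitz, $u'=u$ near the boundary of the ball when $C$ is large. Extend $u'$ by $u$. If $\kappa$ is small compared with $\delta$, then $-u'$ is $(\Theta+t\omega)$-psh. So $v_m=\log(e^{-mu}+e^{-mu'})\le\log2$ is $m(\Theta+t\omega)$-psh. Locally uniformly in $w$,
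\[
v_m\to v_\infty=\log\big(e^{-2\ell_+^2}+e^{-2(\ell-\kappa)_+^2}\big).
\]
The second derivative of $2\ell^2+v_\infty$ in $\ell$ is at least $2$ for $\ell<\kappa$, and at least $8\kappa^2e^{-v_\infty-2\ell^2}$ for $\ell>\kappa$. So the Levi form of $\phi_\infty+v_\infty$ is at least $c\,e^{-v_\infty-2\ell_+^2}$.

Given $T\geq 2$, choose $0<\vartheta\le T^{-2}$ smaller than a quarter of this lower bound on $|w|\le3T$. On that ball replace $v_m$ by $\max\{v_m,\,v_\infty+\vartheta(4T^2-|w|^2)\}$. For large $m$, the resulting weight is still $m(\Theta+t\omega)$-psh on $Z$. It is at most $5$, and it equals the second entry on $|w|\le T$.

Let $g\in\mathcal P$ have $G$ smooth, compactly supported in $\xi<0$, and polynomial in $w'$. Such $g$ are dense in $\mathcal P$, and $|g|^2e^{-\phi_\infty+2\ell_+^2}$ is integrable. Let $\chi$ be a cutoff supported in $|w|<T$ and equal to $1$ on $|w|\le T/2$. Solving $\bar\partial v=g\,\bar\partial\chi$ with the modified weight gives, for large $m$,
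\[
\|v\|^2\le C\int_{|w|\ge T/2}|g|^2e^{-\phi_\infty+2\ell_+^2},
\]
with $C$ independent of $T$. For each $m$ the weight differs from $-mu\le-mu_t$ by a bounded function, so $\chi g-v\in V_m$. Let $m\to\infty$ and then $T\to\infty$, and use \eqref{PW}.
\end{proof}

\subsection{Proof of Theorem \ref{second}}

By De Giorgi's structure theorem, $\Pi$ is exhausted by compact sets $\Gamma\subset\partial^*D\setminus(\Bp\cup\{\tau=0\})$, each a finite disjoint union of compact subsets of $C^1$ hypersurfaces tangent to $\partial^*D$. Fix such a $\Gamma$ and $T>0$, and put $N=\{\dist(\cdot,\Gamma)\le T\eps\}$.

\emph{Step 1: outside $N$.} We claim that
\begin{equation}\label{tail}
\limsup_{m\to\infty}\sqrt m\,(\eq-\tilde\beta_m)_+(Z\setminus N)\le C_\delta\big(\Pi(Z\setminus\Gamma)+e^{-cT^2}\big).
\end{equation}
We integrate Lemma \ref{bulk}. On $Z^+$ we have $\sqrt m\min(1,\eta^2)\Theta^p\le C\min(\lambda/\eps,\eps/\lambda)\,\omega^p$, and the integral of this tends to $0$ by dominated convergence. Fix a small constant $c'$. Where $R+1>c'/\eta$, the term $e^{-cR^2}$ is also $O(\min(1,\eta^2))$. So it remains to consider the sets
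\[
E_k=\{x\in(D\cap Z^+)\setminus N:\ k-1\le R(x)<k\le c'/\eta(x)\},\qquad k\ge1.
\]

If $x\in E_k$, there is $y\notin D_t$ within distance $k\eps$ of $x$. The ball of radius $c\delta\eps$ about $y$ does not meet $D$. Indeed, at a point of $D$ in this ball we would have $\eta\le2\eta(x)\le2c'$, and Proposition \ref{ellipsoid} at that point would give $y\in D_{\delta\eps}\subseteq D_t$. Hence the complement of $D$ fills a fraction at least $c(\delta/k)^{2p}$ of the ball $B_x=\{|w|<4k\}$, on which the metric is nearly Euclidean by \eqref{normal}. The Poincar\'e inequality for $\mathbf 1_D$ gives
\[
\eq(B_x)\le C_\delta\,k^{2p+1}\eps\,\Pi(B_x).
\]
Let $x$ run over a maximal $k\eps$-separated subset of $E_k$. The balls $B_x$ cover $E_k$, have bounded overlap by volume comparison, and miss $\Gamma$ if $8k\le T$. Summing with the factors $e^{-c(k-1)^2}$ proves \eqref{tail}.

\emph{Step 2: inside $N$.} Let $h_m$ be uniformly bounded functions, and let $h$ be a bounded function on $\mathbb R$. Suppose that at every point of $\Gamma$ we have $(h_m-h(\ell))_+\to0$ in $L^1_{\rm loc}$, in the coordinates $w$. Then every weak limit of $\sqrt m\,h_m\mathbf 1_N\Theta^p$ is at most $(\int_{-T}^Th)\,\Pi|_\Gamma$. To see this, flatten the hypersurfaces. As $\Gamma$ is compact, the part of $N$ not lying over $\Gamma$ has volume $o(\eps)$, and averaging over tangential translations of size $\eps$ changes the integrals by $o(\eps)$. At the density points of $\Gamma$, the rescaled set $N$ converges to $\{|\ell|\le T\}$. Fubini's theorem and dominated convergence then give the assertion. The same holds for lower bounds.

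Note that $\int_0^\infty\mathcal N(-2\ell)\,d\ell=1/(2\sqrt{2\pi})$, and put $\Pi_0=\Pi/(2\sqrt{2\pi})$. We combine the last paragraph with Proposition \ref{profile} and \eqref{tail}. Then we let $T\to\infty$ and let $\Gamma$ exhaust $\Pi$. This gives
\[
\limsup_{m\to\infty}\sqrt m\,(\eq-\tilde\beta_m)_+(Z)\le\Pi_0(Z),
\]
and shows that all weak limits of $\sqrt m\,(\eq-\beta_m)_+$ and of $\sqrt m\,(\tilde\beta_m-\eq)_+$ dominate $\Pi_0$.

\emph{Step 3: conclusion.} By Lemma \ref{enlarge}, letting $\delta\to0$, we may replace $\tilde\beta_m$ by $\beta_m$ in these statements. By Proposition \ref{count}, the masses of $(\eq-\beta_m)_+$ and $(\beta_m-\eq)_+$ differ by $O(1/m)$. So both measures, multiplied by $\sqrt m$, converge weakly to $\Pi_0$. Their sum converges to $2\Pi_0=\frac{p!}{\sqrt2\,\pi}\mathcal H_\Theta^{2p-1}|_{\partial^*D}$. \qed

\section{Sections with a prescribed maximum}

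It remains to prove Theorem \ref{peak} and Proposition \ref{ellipsoid}. We apply to $s$ a Laguerre-type function of the Euler operator centered at $x$. This keeps the value at $x$ and damps everything else. The operator acts separately on each complex line through $x$, which is why the estimates are uniform when the curvature degenerates.

\begin{proof}[Proof of Theorem \ref{peak}]
Put $\kappa=\gamma/m=t^2/\Lambda$. In standard coordinates at $x$, the weight of $mL+jA$ is $m(\phi_1+\phi_2)$. Here $\phi_1$ is the weight of $h_Le^{-\varphi_1}$, and $\|\phi_2\|_{C^2}\le Ct$. Let $H$ be a holomorphic polynomial such that $2\Re H$ collects the pluriharmonic Taylor terms of $\phi_1$ of degree at most $3$ and the affine part of $\phi_2$. Its coefficients are $O(\Lambda)$. Define $a$ and $b$ from $\phi_1$ as in Section 4. Then
\[
\Phi:=\phi_1+\phi_2-2\Re H=a+R+O(t|z|^2),
\]
where $R-b$ is the Taylor remainder of $\phi_1$, with gradient $O(\Lambda|z|^3)$. Normalize $s$ so that $f=se^{-mH}$ has $f(0)=1$. The hypothesis gives
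\begin{equation}\label{hyp}
m^{-1}\log|f|^2\le\kappa/4+\Phi\qquad(|z|\le2r_0).
\end{equation}

\emph{Step 1: the Taylor coefficients.} For a unit vector $e$, write $b(\zeta e)=|\zeta|^2\Re(b_e\zeta)$. Average \eqref{hyp} over the curve $\varrho e^{i\vartheta}(\zeta+\zeta^2)e$, $|\zeta|=1$, which bounds an analytic disc centered at $0$. For a suitable $\vartheta$ we get
\[
0\le\kappa/4+2(a(e)+Ct)\varrho^2-|b_e|\varrho^3+C\Lambda\varrho^4\qquad(0<\varrho\le r_0).
\]
The choices $\varrho^2=t/\Lambda$ and $\varrho^2=c(|a(e)|+t)/\Lambda$ give inequalities of Glaeser type:
\begin{equation}\label{glaeser}
a(e)\ge-Ct,\qquad|b_e|\le C\sqrt{\Lambda(|a(e)|+t)}.
\end{equation}
Put $Q(z)=a(z)+Kt|z|^2$, with $K$ large. In Steps 1 and 2 the constants $C$ do not depend on $K$. We have $Q(e)\ge|a(e)|+Kt/2$ and $\Phi\le Q+R$, and
\begin{equation}\label{grad}
|\nabla_\zeta R(\zeta e)|\le C\big(\sqrt{\Lambda Q(e)}+\Lambda|\zeta|\big)|\zeta|^2 .
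\end{equation}

\emph{Step 2: a contour estimate.} Fix $z=|z|e$ with $0<|z|\le r_0$, and put
\[
S=Q(z)+\Lambda|z|^4,\qquad\varrho=\sqrt{\kappa/S},\qquad h=\varrho|z| .
\]
Then $h\sqrt{\Lambda Q(e)}\le t$, $\Lambda h|z|\le t$ and $\Lambda h^2\le2t/K$. In particular $h\le r_0/2$ if $t_0$ is small. For $|\zeta|=\varrho$, \eqref{grad} gives
\[
|R((1-\zeta)z)-R(z)|\le Ct(|z|+h)^2\le Ct|z|^2+C\kappa/K.
\]
Since $\kappa\Re(1/\zeta)=S\Re\zeta$, we also have, with $Q=Q(z)$,
\begin{align*}
Q|1-\zeta|^2+2\kappa\Re(1/\zeta-1)&=Q+Q\varrho^2-2\kappa+2\Lambda|z|^4\Re\zeta\\
&\le Q-\kappa+2t|z|^2 .
\end{align*}
Fix a small constant $c_1>0$. If $|\varrho-1|<c_1$, we replace $\varrho$ by $1+c_1$. In that case $S\le2\kappa$, so the first estimate persists and the second changes by $O(c_1\kappa)$. Put $\Phi_1=Q+R+C_2t|z|^2$, with $C_2$ large and independent of $K$. If $K$ is large, \eqref{hyp} now gives
\begin{equation}\label{contour}
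\big|f((1-\zeta)z)\,e^{\gamma/\zeta-\gamma}\big|\le e^{-\gamma/4+m\Phi_1(z)/2}\qquad(|\zeta|=\varrho).
\end{equation}
If $\varrho>1$, then $S\le2\kappa$, and so $|R(z)|\le C\sqrt{\Lambda S}\,|z|^2\le Ct|z|^2$. Enlarging $C_2$ and then $K$, we may assume that
\begin{equation}\label{inner}
Q(z)\le\Phi_1(z)\le2Q(z)\qquad\text{whenever }\varrho>1.
\end{equation}
We now fix $K$. The ellipsoid $\{Q\le\kappa/8\}$ lies in $\{|z|\le r_0\}$, and $\varrho>1$ on it.

\emph{Step 3: the operator.} Let $\mathcal E=\sum_{i\le p}z_i\,\partial/\partial z_i$. Checking on homogeneous polynomials, we see that
\[
\frac{f((1-\zeta)z)}{1-\zeta}=\sum_{k\ge0}f_k(z)\zeta^k,\qquad f_k=\frac{(1-\mathcal E)\cdots(k-\mathcal E)}{k!}f .
\]
For $k\ge1$ we have $f_k=1+O(|z|^2)$. The function $I=e^{-\gamma}\sum_{k\ge0}\gamma^kf_k/k!$ is the residue at $\zeta=0$ of
\[
\frac{f((1-\zeta)z)\,e^{\gamma/\zeta-\gamma}}{\zeta(1-\zeta)},
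\]
and the residue at $\zeta=1$ is $-1$. So \eqref{contour} gives $|I-\mathbf 1_{\{\varrho>1\}}|\le Ce^{-\gamma/4+m\Phi_1/2}$.

We truncate the series. The function $\Phi$ is $C\Lambda$-Lipschitz and $\gamma\le mt$. Cauchy's inequality on $|\zeta|=t/\Lambda$ therefore gives $\gamma^k|f_k|\le2(mt)^ke^{Cmt+m\Phi/2}$. Let $d=\lceil C_3mt\rceil$, with $C_3$ large. Then $\sum_{k>d}\gamma^k|f_k|/k!\le e^{m\Phi/2}$, and $M=\sum_{k=1}^d\gamma^k/k!$ lies between $e^\gamma-2$ and $e^\gamma$. Put
\[
F=\frac1M\sum_{k=1}^d\frac{\gamma^k}{k!}f_k=1+O(|z|^2).
\]
Using \eqref{hyp} for the omitted term $k=0$, we obtain
\begin{equation}\label{F}
|F-\mathbf 1_{\{\varrho>1\}}|\le Ce^{-\gamma/4+m\Phi_1/2}.
\end{equation}

We claim that $|F|\le e^{m\Phi_1/2}$ on $|z|\le r_0$, provided $c_0$, and hence $\gamma$, is large. If $\varrho<1$, this follows from \eqref{F}. If $\varrho>1$ and $mQ\ge1$, then \eqref{inner} gives $|F|e^{-m\Phi_1/2}\le e^{-1/2}+Ce^{-\gamma/4}\le1$. On $\{mQ\le1\}$, the function $F-1$ is $O(e^{-\gamma/4})$ and vanishes to second order at $0$. The Schwarz lemma gives $|F-1|\le mQ/2$ there. This proves the claim, and so
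\begin{equation}\label{local}
|F|e^{-m\Phi/2}\le e^{Cmt|z|^2}\qquad(|z|\le r_0).
\end{equation}

\emph{Step 4: globalization.} Our trivializations identify the spaces $H^0(X,mL+iA)$, $i\ge0$, with an increasing sequence of spaces of regular functions on $U$. The operator $\mathcal D=\mathcal E-m\,\mathcal E(H)$ is algebraic on $U$, and $\mathcal E$ is tangent to $Z$. Near any point of $X$, write $\mathcal D$ in local frames of $L$ and $A$. Its coefficients have poles along $\{\sigma_0=0\}$ of order bounded independently of $m$ and $i$, because these integers enter only as factors of fixed logarithmic derivatives and of $\mathcal E(H)$.

Hence, for a fixed $n_2$, the operator $k-\mathcal D$ maps $H^0(X,mL+iA)$ to $H^0(X,mL+(i+n_2)A)$. For $i,k=O(m)$, Cauchy's inequality on balls of radius $1/m$ in $Z$ shows that it multiplies the supremum over $Z$ by at most $Cm\Lambda$. Therefore
\[
\tilde s=\frac1M\sum_{k=1}^d\frac{\gamma^k}{(k!)^2}(1-\mathcal D)\cdots(k-\mathcal D)s
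\]
is a section of $mL+(j+n_2d)A$ on $X$. Since $\gamma m\Lambda=(mt)^2$,
\[
\sup|\tilde s|\le C^de^{\gamma/8}\sum_k\frac{(Cmt)^{2k}}{(k!)^2}\le e^{Cmt}.
\]
On $|z|\le r_0$ we have $|\tilde s|=|F|e^{-m\Phi/2}|\sigma_0|^{n_2d}$.

Put $q=(\sigma_0/\sigma_x)(x)$, which is bounded away from $0$, and $\sigma'=(2q\sigma_x-\sigma_0)/q^2$. Then $|\sigma_0\sigma'|=1+O(\dist(x,\cdot)^2)$. For a large fixed $n_3$, let
\[
s'=\tilde s\,(\sigma')^{n_2d}\,\sigma_x^{n_3d}.
\]
Then $|s'(x)|=1$. We have $|s'|\le1$ on $|z|\le r_0$ by \eqref{local}, and on the rest of $Z$ by the bound for $\sup|\tilde s|$. The total twist $j'$ is $O(mt)$. Finally, $\varphi+m^{-1}\log|s'|^2$ is $(\theta+\frac{j'}m\omega)$-psh on $X$, is at most $\varphi$ on $Z$, and equals $\varphi$ at $x$. So $x\in D_{j'/m}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ellipsoid}]
Here $\Lambda=1$, $\gamma=mt^2$ and $\kappa=t^2$. Let $x\in D$, and fix a small $t$. For large $m$, the section given by Lemma \ref{sections} satisfies the hypothesis of Theorem \ref{peak}. So \eqref{glaeser} holds for every small $t$, and letting $t\to0$ gives the bound for $b$.

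By \eqref{inner} and \eqref{F}, we have $|F-1|\le Ce^{-\gamma/8}\le1/2$ on $\{Q\le t^2/8\}$. Hence $|s'|\ge e^{-C\gamma}$ there. Apply Theorem \ref{peak} again, to $s'$ at any point of this set, with a large multiple of $t$ in place of $t$. We get $\{a(z)+Kt|z|^2\le t^2/8\}\subseteq D_{Ct}$. Replacing $t$ by $8Kt$ gives the stated inclusion.
\end{proof}

\end{document}
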